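\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\rd}{{\rm d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\step}[2]{\smallskip\noindent$\bullet~$\textsc{Step #1. }\textit{#2 }}
\newcommand{\prf}{\noindent{\sl Proof.~}}

\begin{document}

\title{\textbf{The Porous Medium Equation with Integrable Data.\\ Two-Sided Estimates of the Distance\\ to the Barenblatt Solution}}
\author{Claude}
\date{Autonomous unpublished manuscript}
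\maketitle

\begin{abstract}
We determine the exact order of the $L^1$ distance between a nonnegative solution of $\partial_tu=\Delta u^m$ in $\RR^N$, $m>1$, and the Barenblatt solution of the same mass. For every integrable datum and at every time, this distance is comparable to an explicit functional of the datum, with constants that depend only on $N$ and $m$. The functional consists of a truncated moment of order $q=N(m-1)+2$ and the truncated harmonic moments of degree less than $q$.

This gives necessary and sufficient conditions for every possible algebraic rate. In particular, centred data of finite variance converge like $t^{-2/q}$, which doubles the exponent known from entropy methods. We also identify the first correction to the Barenblatt solution under moment assumptions alone. The proofs use the dual equation for the Newtonian potential and need no regularity of the free boundary.
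\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the speed at which nonnegative solutions of the porous medium equation
\begin{equation}\label{PME}
\partial_tu=\Delta u^m\quad\mbox{in }(0,\infty)\times\RR^N,\qquad u(0)=u_0\in L^1(\RR^N),
\end{equation}
become self-similar. Here $m>1$ and $N\ge1$. Let $B$ be the Barenblatt solution that starts at the origin with the mass of $u_0$, and put
\[
d(t)=\|u(t)-B(t)\|_{L^1(\RR^N)},\qquad q=N(m-1)+2,\qquad\beta=1/q .
\]
It is classical that $d(t)\to0$, and that no rate holds for all integrable data \cite{FK,Vaz03}. This is often called the nonlinear central limit theorem. The problem is to find how fast $d(t)$ decays for a given datum.

Entropy methods give rates up to $t^{-\beta}$ for data with finite second moment \cite{CT,Otto,DD}. Translates of $B$ converge at exactly this rate, so any improvement requires centring. Faster convergence was predicted by Zel'dovich and Barenblatt \cite{ZB}. It has been proved for classes of one-dimensional or radial solutions, see \cite{Vaz83,Ang,CDT,CK}.

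Without symmetry, the strongest results are those of Seis, who computed the spectrum of the linearized operator \cite{Seis1} and constructed invariant manifolds near $B$ \cite{Seis2}. By the theorem of Kienzler, Koch and V\'azquez on eventual smoothness of the free boundary \cite{KKV}, this gives higher order asymptotics for \emph{compactly supported} data. The recent work \cite{AT} gives upper bounds in distances of $\dot H^{-1}$ type. For fast diffusion, where there is no free boundary, we refer to \cite{KM,DKM}. To our knowledge, no $L^1$ rate better than $t^{-\beta}$ was known for general centred data of unbounded support in dimension $N\geq2$, and the data that converge at a given rate had not been characterized.

We solve the problem for all data. For unit mass we prove that
\begin{equation}\label{intro}
d(t)\ \asymp\ \int_{\RR^N}\Big(1\wedge\frac{|x|^q}{t}\Big)u_0\dx\ +\ \sum_{1\le k<q}t^{-k\beta}\,\sup_{H}\Big|\int_{|x|<t^\beta}H\,u_0\dx\Big|\qquad\mbox{for all }t>0,
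\end{equation}
where $H$ runs over the normalized homogeneous harmonic polynomials of degree $k$. The constants depend only on $N$ and $m$. Formula \eqref{intro} is a nonlinear counterpart of the characterizations of the rate in the central limit theorem of probability \cite{Ibr,Hall}. Its uniform constants are new for compactly supported data as well.

The paper is organized as follows. Section \ref{sec.not} collects the classical facts that we use, and Section \ref{sec.main} introduces the dual equation and states the results. The a priori estimates occupy Sections \ref{sec.first}, \ref{sec.weight} and \ref{sec.smooth}: a pointwise bound and moment identities, a weighted $L^1$ bound for the potential, and a smoothing effect that leads from the potential back to the density. The main theorems are proved in Sections \ref{sec.proof1} and \ref{sec.proof2}. An appendix contains two technical points, and we end with some comments.

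\medskip

The method comes from the work of Bonforte and V\'azquez on bounded domains \cite{BV0,BV}. They apply the inverse of the diffusion operator to the equation, so that the time integral of $u^m$ becomes an increment of the potential. They then use the B\'enilan--Crandall monotonicity \cite{BC} to turn such increments into pointwise bounds, and they derive weighted $L^1$ estimates from the same dual equation. We apply this scheme to the difference $u-B$ in the whole space. The dual equation goes back to Pierre \cite{Pierre}. Comparison of potentials was used to obtain rates by Kim and McCann \cite{KM} for fast diffusion, and by Chung and Kim \cite{CK} for radial solutions. The linear modes and eigenvalues that appear below are those of \cite{Seis1}. The main new ingredient is an $L^1$ estimate for the potential on the support of $B$, with an explicit inflow term at the moving boundary (Lemma \ref{lem.weight}).

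\section{Assumptions, notations and classical facts}\label{sec.not}

\noindent$\bullet$ \textbf{On the data.} We assume $0\le u_0\in L^1(\RR^N)$ and, unless stated otherwise, $\int u_0\dx=1$. A solution of mass $M$ is reduced to this case by $u\mapsto M^{-1}u(M^{1-m}t,x)$. We write
\[
\alpha=N\beta,\qquad a=\alpha(m-1)=1-2\beta\in(0,1).
\]
The \emph{scaling} $u\mapsto n^\alpha u(nt,n^\beta x)$, $n>0$, preserves the equation and the mass. It leaves $B$ fixed and changes $d(t)$ into $d(nt)$.

\medskip
\noindent$\bullet$ \textbf{On the Barenblatt solution.} We have $B(t,x)=t^{-\alpha}F(xt^{-\beta})$, where $F\in W^{1,1}(\RR^N)$ is radial, and
\begin{equation}\label{defp}
p:=mB^{m-1}=\frac{(m-1)\beta}{2t}\big(R(t)^2-|x|^2\big)_+,\qquad R(t)=\rho\,t^\beta .
\end{equation}
The constant $\rho=\rho(N,m)$ is fixed by the mass. Let $\Omega_t=\{|x|<R(t)\}$, and let $T(x)=(|x|/\rho)^q$ be the time at which $\partial\Omega_t$ reaches $x$. As measures,
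\begin{equation}\label{lapp}
\Delta p=-\frac at\,\mathbf 1_{\Omega_t}+(m-1)R'(t)\,\rd S|_{\partial\Omega_t}.
\end{equation}

\begin{thm}[Classical facts]\label{thm.known}
Let $u,v$ be the solutions of \eqref{PME} with nonnegative data of mass at most one.
\begin{enumerate}
\item[(a)] $u\in C([0,\infty):L^1)$, and $u$ is continuous for $t>0$. The flow conserves mass, preserves order and is a contraction in $L^1$. Moreover $\partial_t(v-u)_+\le\Delta(v^m-u^m)_+$ in distributions for $t>0$.
\item[(b)] $u\le Ct^{-\alpha}$, and $t\mapsto t^{1/(m-1)}u(t,x)$ is nondecreasing.
\item[(c)] There is $K=K(N,m)\ge\rho\vee1$ such that $u(t,x)=0$ if ${\rm dist}(x,{\rm supp}\,u_0)>Kt^\beta$.
\item[(d)] There is a function $\omega$, depending only on $N,m$, with $\omega(t)\to0$ as $t\to\infty$, such that $d(t)\le\omega(t)$ whenever $\int u_0\dx=1$ and $\int|x|^qu_0\dx\le1$.
\end{enumerate}
\end{thm}

Parts (a) and (b) can be found in \cite{VazBook}. They apply to $B$ for $t>0$, so $d$ is nonincreasing and $d\le2$. The uniform versions (c) and (d) of two well known results are checked in the Appendix.

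We also use the interior estimates for uniformly parabolic equations \cite{LSU}. If $u$ lies between two positive constants in a cylinder, then all its derivatives are bounded in smaller cylinders in terms of those constants. For a linear uniformly parabolic equation with smooth coefficients, the derivatives of a solution are bounded in smaller cylinders by a multiple of its $L^1$ norm.

\medskip
\noindent\textbf{Some notations.} The letters $c,C$ denote positive constants that depend only on $N$ and $m$, unless stated otherwise. Integrals with no domain are over $\RR^N$. The symbols $\vee$ and $\wedge$ stand for maximum and minimum. We denote by $\HH_k$ the space of homogeneous harmonic polynomials of degree $k$, with the norm $\|H\|=\max_{|x|=1}|H(x)|$. The numbers $\int Hu_0\dx$, $H\in\HH_k$, are the \emph{harmonic moments of degree $k$}.

\section{The dual equation and the main results}\label{sec.main}

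We set
\begin{equation}\label{defJ}
z=u-B,\qquad J=u^m-B^m-p\,z\ \ge0 .
\end{equation}
The sign of $J$ comes from the convexity of $r\mapsto r^m$. The equation for $z$ is $\partial_tz=\Delta(pz+J)$.

Let $G$ be the standard fundamental solution of $-\Delta$ in $\RR^N$. If $u_0$ has compact support, then so does $z(t)$, and $W(t)=G*z(t)$ is defined in every dimension and is continuous for $t>0$. Convolution of the time-integrated equation with $G$ gives
\[
W(t)=W_0-\int_0^t(u^m-B^m)\,\rd\tau,\qquad W_0=G*u_0-G .
\]
Since $\Delta W=-z$, we obtain the \emph{dual equation}
\begin{equation}\label{dual}
\partial_tW=p\,\Delta W-J .
\end{equation}

For $r>0$ define
\[
\MM(r)=\int\Big(1\wedge\frac{|x|^q}{r^q}\Big)u_0\dx,\qquad
\EE(r)=\MM(r)+\sum_{1\le k<q}\ \sup_{H\in\HH_k,\ \|H\|\le1}\Big|\int_{|x|<r}H(x/r)\,u_0\dx\Big| .
\]

\begin{thm}[Two-sided estimate]\label{thm.main}
Let $m>1$ and $N\ge1$. There are $c,C>0$, depending only on $N$ and $m$, such that for every $0\le u_0\in L^1(\RR^N)$ of unit mass and every $t>0$,
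\[
c\,\EE(t^\beta)\le\|u(t)-B(t)\|_1\le C\,\EE(t^\beta).
\]
\end{thm}

\begin{cor}[Characterization of the rates]\label{cor.rates}
\
\begin{enumerate}
\item[(i)] Let $0<\ell\le q$. If $\int|x|^\ell u_0\dx<\infty$ and the harmonic moments of degrees $1\le k<\ell$ vanish, then
\[
d(t)\le C\,t^{-\ell\beta}\int|x|^\ell u_0\dx\qquad\mbox{for all }t>0.
\]
\item[(ii)] Let $0<\ell<q$. Then $d(t)=O(t^{-\ell\beta})$ as $t\to\infty$ if and only if, as $r\to\infty$,
\[
\int_{|x|>r}u_0\dx=O(r^{-\ell})\quad\mbox{and}\quad\int_{|x|<r}Hu_0\dx=O(r^{k-\ell})\ \mbox{ for all }H\in\HH_k,\ 1\le k\le\ell .
\]
\item[(iii)] $d(t)=O(1/t)$ if and only if $\int|x|^qu_0\dx<\infty$ and the harmonic moments of degrees $1\le k<q$ vanish.
\item[(iv)] For every datum, $\liminf_{t\to\infty}t\,d(t)\ge c\int|x|^qu_0\dx>0$.
\end{enumerate}
\end{cor}

The second theorem identifies the leading error term. For $H\in\HH_k$, $k\ge1$, put
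\begin{equation}\label{defzeta}
\zeta_H=-t^{-(2k-2)\beta}\,\nabla H\cdot\nabla B .
\end{equation}
We also need the function
\begin{equation}\label{defphi}
\phi(t,x)=\begin{cases}R(t)^q+\frac q2R(t)^{q-2}\big(|x|^2-R(t)^2\big)&\mbox{in }\Omega_t,\\ |x|^q&\mbox{outside }\Omega_t.\end{cases}
\end{equation}

\begin{thm}[First correction]\label{thm.corr}
Let $\ell$ be an integer with $1\le\ell<q$, or let $\ell=q$. Assume that $\int|x|^\ell u_0\dx<\infty$ and that the harmonic moments of degrees $1\le k<\ell$ vanish. If $\ell$ is an integer, let $H\in\HH_\ell$ be determined by
\begin{equation}\label{defH}
\int F\,\nabla H\cdot\nabla P\dx=\int Pu_0\dx\qquad\mbox{for all }P\in\HH_\ell .
\end{equation}
Otherwise let $\zeta_H=0$. Then
\[
\lim_{t\to\infty}t^{\ell\beta}\,\big\|u(t)-B(t+\tau_*)-\zeta_H(t)\big\|_1=0 .
\]
Here $\tau_*=0$ if $\ell<q$, while for $\ell=q$
\begin{equation}\label{deftau}
\tau_*=\frac{\int|x|^qu_0\dx+\int_0^\infty\!\int J\,\Delta\phi\dx\dt}{qN\rho^{q-2}\int F^m\dx}\in(0,\infty).
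\end{equation}
\end{thm}

\noindent\textbf{Remarks.} (i) Since $q>2$, we may always take $\ell=2$. Thus centred data satisfy
\[
d(t)\le Ct^{-2\beta}\int|x|^2u_0\dx .
\]
For centred data of finite variance, Theorem \ref{thm.corr} shows that $t^{2\beta}d(t)$ has a limit. This limit is positive unless the covariance matrix of $u_0$ is a multiple of the identity.

\noindent(ii) For radial data the harmonic terms vanish, and $d(t)\asymp\int(1\wedge|x|^q/t)\,u_0\dx$.

\noindent(iii) Take $N=3$ and $m=2$, so that $q=5$. A datum with the symmetries of the cube and finite fourth moment converges at least like $t^{-4/5}$. The rate $1/t$ requires a finite fifth moment and one further cancellation.

The proofs are given in Sections \ref{sec.proof1} and \ref{sec.proof2}, after the a priori estimates.

\section{Two basic estimates}\label{sec.first}

\subsection{Pointwise estimates}

We first adapt the argument of \cite[Proposition 5.1]{BV} to the difference of two solutions. It shows that the remainder $J$ is superlinear in $d$, across the free boundary as well.

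\begin{prop}\label{prop.point}
Let $\gamma=\frac{m-1}{m(N+2)}$. For all $t>0$,
\begin{equation}\label{point}
\|u^m(t)-B^m(t)\|_\infty\le Ct^{-m\alpha}\,d(t/2)^{\frac1{N+2}},\qquad\|J(t)\|_1\le Ct^{-a}\,d(t/2)^{1+\gamma}.
\end{equation}
\end{prop}

\prf By scaling we take $t=1$. Let $\delta=d(1/2)$, which we may assume to be positive.

\step{1}{Increments of the potential.} For $1/2\le t_1<t_2\le2$ put $V_{t_1,t_2}=\int_{t_1}^{t_2}(u^m-B^m)\dt$. Then $\Delta V_{t_1,t_2}=z(t_2)-z(t_1)$. By Theorem \ref{thm.known}(a,b), $\|\Delta V_{t_1,t_2}\|_\infty\le C$ and $\|V_{t_1,t_2}\|_1\le C\delta$. The mean value inequality on a ball of radius $r$ gives $|V_{t_1,t_2}|\le C\delta r^{-N}+Cr^2$. Optimizing in $r$, we find
\[
\|V_{t_1,t_2}\|_\infty\le C\delta^{2/(N+2)} .
\]

\step{2}{Monotonicity in time.} Let $0<h\le1/2$. By Theorem \ref{thm.known}(b), $u^m(t)\ge u^m(1)-Ch$ for $t\in[1,1+h]$, and $u^m(t)\le u^m(1)+Ch$ for $t\in[1-h,1]$. Also, $B^m$ is uniformly Lipschitz in $t\in[1/2,2]$. Hence
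\[
\frac1hV_{1-h,1}-Ch\ \le\ u^m(1)-B^m(1)\ \le\ \frac1hV_{1,1+h}+Ch .
\]
The choice $h=\frac14\delta^{1/(N+2)}$ proves the first bound. The second follows from it, because
\[
J\le m\,|u^{m-1}-B^{m-1}|\,|z|\le m\,|u^m-B^m|^{\frac{m-1}m}\,|z|
\]
and $d(1)\le\delta$.\qed

\subsection{Tails and moments}

\begin{prop}\label{prop.mom}
Let $u_0\ge0$ have mass at most one.
\begin{enumerate}
\item[(i)] For $\ell\ge0$ and $r\ge2Kt^\beta$,
\begin{equation}\label{tail}
\int_{|x|>r}|x|^\ell u(t)\dx\le2^\ell\int_{|x|>r/2}|x|^\ell u_0\dx .
\end{equation}
\item[(ii)] If $\int|x|^ku_0\dx<\infty$ and $H\in\HH_k$, $k\geq1$, then $\int Hz(t)\dx=\int Hu_0\dx$ for all $t>0$.
\item[(iii)] If $\int|x|^qu_0\dx<\infty$, then for all $t>0$
\begin{equation}\label{phiid}
\int z(t)\,\phi(t)\dx=\int|x|^qu_0\dx+\int_0^t\!\!\int J\,\Delta\phi\dx\,\rd\tau,\qquad\mbox{and}\qquad J\Delta\phi\ge0 .
\end{equation}
\end{enumerate}
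\end{prop}

\prf (i) The solution with datum $u_0\mathbf 1_{|x|\le r/2}$ vanishes at time $t$ for $|x|>r$. The $L^1$ contraction then gives \eqref{tail} for $\ell=0$. The general case follows from the layer cake formula.

(ii), (iii) The function $\phi$ is $C^1$ for $t>0$, with locally bounded second derivatives in $x$, and $\phi(t,x)\to|x|^q$ locally uniformly as $t\to0$. We have $\Delta\phi=qNR^{q-2}$ in $\Omega_t$ and $\Delta\phi=qNm|x|^{q-2}$ outside. Moreover,
\[
\partial_t\phi=-\frac{q-2}{2t}R^{q-2}(R^2-|x|^2)_+=-p\,\Delta\phi .
\]
If $u_0$ has compact support, we test $\partial_tz=\Delta(pz+J)$ with $H$ and with $\phi$. In general we approximate $u_0$ by $u_0\mathbf 1_{|x|<n}$. The corresponding solutions increase to $u$. We pass to the limit by dominated convergence, using \eqref{tail} and $u^m\le Ct^{-a}u$.\qed

\section{Weighted $L^1$ estimates for the potential}\label{sec.weight}

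The operator $\partial_t-p\Delta$ acts only inside $\Omega_t$. Outside, a solution keeps its initial value until the free boundary arrives. The next lemma accounts for what enters through that boundary.

\begin{lem}\label{lem.weight}
Let $Y$ be continuous on $(0,t_1]\times\RR^N$, with $\Delta Y(t)\in L^1(\RR^N)$ for each $t$. Assume that
\[
Y(t)=Y_0+\int_0^t(p\,\Delta Y+f)\,\rd\tau ,
\]
where $Y_0\in L^1_{\rm loc}$ and $p\Delta Y,\,f\in L^1((0,t_1)\times\RR^N)$. Then
\begin{equation}\label{weight}
t_1^a\int_{\Omega_{t_1}}|Y(t_1)|\dx\le m\int_{\Omega_{t_1}}T(x)^a|Y_0|\dx+m\int_0^{t_1}\!\!\int_{\Omega_{t_1}}\big(t\vee T(x)\big)^a|f|\dx\dt .
\end{equation}
\end{lem}

\prf For a.e.\ $x\in\Omega_{t_1}$ the function $t\mapsto Y(t,x)$ is absolutely continuous. With $T=T(x)$ we get
\begin{equation}\label{w1}
t_1^a|Y(t_1,x)|\le T^a|Y(T,x)|+\int_T^{t_1}t^a\Big(\frac at|Y|+p\,\sgn(Y)\Delta Y+|f|\Big)\dt .
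\end{equation}
We test Kato's inequality $\sgn(Y)\Delta Y\le\Delta|Y|$ with mollifications of $p(t,\cdot)$. Since $Y(t)$ is continuous, \eqref{lapp} gives in the limit
\[
\int_{\Omega_t}\Big(\frac at|Y|+p\,\sgn(Y)\Delta Y\Big)\dx\le(m-1)R'(t)\int_{\partial\Omega_t}|Y(t)|\,\rd S .
\]
In polar coordinates with $r=R(t)$,
\[
\int_0^{t_1}t^aR'(t)\int_{\partial\Omega_t}|Y(t)|\,\rd S\dt=\int_{\Omega_{t_1}}T(x)^a|Y(T(x),x)|\dx .
\]
We integrate \eqref{w1} over $\Omega_{t_1}$, noting that $t>T(x)$ means $x\in\Omega_t$. The result is
\[
t_1^a\int_{\Omega_{t_1}}|Y(t_1)|\dx\le m\int_{\Omega_{t_1}}T^a|Y(T,x)|\dx+\int_0^{t_1}\!\!\int_{\Omega_t}t^a|f|\dx\dt .
\]
Finally, $p(t,x)=0$ for $t\le T(x)$, so that $|Y(T,x)|\le|Y_0(x)|+\int_0^T|f(t,x)|\dt$.\qed

Note that $T(x)^a=(|x|/\rho)^{q-2}$. This weight is the origin of the moment of order $q$. For compactly supported data we put
\[
h_k=\sup_{H\in\HH_k,\ \|H\|\le1}\Big|\int Hu_0\dx\Big|,\qquad\Lambda(t)=\int|x|^qu_0\dx+\sum_{1\le k<q}t^{1-k\beta}h_k .
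\]
The function $\Lambda$ is positive and nondecreasing.

\begin{prop}\label{prop.W}
If $u_0$ has compact support, then for all $t>0$
\begin{equation}\label{West}
t^a\int_{\Omega_t}|W(t)|\dx\le C\Lambda(t)+C\int_0^td(\tau)^{1+\gamma}\,\rd\tau .
\end{equation}
The constant does not depend on the support.
\end{prop}

\prf For $x\ne0$ let
\[
G_k(x,y)=\frac1{k!}(-y\cdot\nabla)^kG(x)
\]
be the term of degree $k$ in the Taylor expansion of $y\mapsto G(x-y)$. Since $G$ is harmonic away from the origin, $G_k(x,\cdot)\in\HH_k$. For $k\ge1$ its norm is at most $C_k|x|^{2-N-k}$.

\step{1}{The resonant term.} When $q$ is an integer, the term $G_q$ would produce a logarithm in \eqref{weight}. We remove it with an exact solution of the linear equation. If $q$ is not an integer, we set $Z^y=S=g=0$ and go to Step 2.

Let $q$ be an integer. Then $G_q(x,y)$ equals $|x|^{2-N-2q}$ times an element of $\HH_q$ in the variable $x$, of norm at most $C|y|^q$. By Lemma \ref{lem.modes} there is a continuous solution $Z^y$ of $\partial_tZ^y=p\Delta Z^y$ such that
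\[
Z^y(t,x)=G_q(x,y)\ \mbox{ for }x\notin\Omega_t,\qquad|Z^y|\le C|y|^qt^{(2-N)\beta-1},\qquad\|\Delta Z^y(t)\|_1\le C|y|^q/t .
\]
We keep it frozen until the time $|y|^q$, and define
\[
S(t,x)=\int Z^y(t\vee|y|^q,x)\,u_0(y)\dy .
\]
Then $S$ is continuous for $t>0$ and $\|\Delta S(t)\|_1\le C$. Also $S(0)\in L^1$, since $\|Z^y(|y|^q)\|_1\le C|y|^2$. We have $\partial_tS=p\Delta S-g$, where
\[
g(t)=p(t)\int_{|y|^q>t}\Delta Z^y(|y|^q)\,u_0(y)\dy .
\]
The function $g(t)$ vanishes outside $\Omega_t$, and $\|g(t)\|_1\le Ct^{-a}\int_{|y|^q>t}u_0\dy$. Therefore
\begin{equation}\label{Sest}
\int_0^\infty\!\!\int(\tau\vee T)^a|g|\dx\,\rd\tau+t^a\int_{\Omega_t}|S(t)|\dx\le C\int|y|^qu_0\dy .
\end{equation}

\step{2}{The initial term.} We will apply Lemma \ref{lem.weight} to $Y=W-S$, with $f=g-J$. Since $u_0$ has unit mass,
\[
Y_0(x)=\sum_{1\le k<q}\int G_k(x,y)u_0(y)\dy+\int Q(x,y)u_0(y)\dy,
\]
where
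\[
Q(x,y)=G(x-y)-\sum_{0\le k<q}G_k(x,y)-Z^y(|y|^q,x).
\]
The kernel $Q$ is homogeneous of degree $2-N$ in $(x,y)$. This is also true for $N=2$, where the logarithms cancel.

For $|y|=1$, Taylor's formula gives $|Q|\le C|x|^{1-N-\lfloor q\rfloor}$ for large $|x|$. Thus $|x|^{q-2}Q$ is integrable at infinity. It is integrable near $x=y$, and also near $x=0$ because only degrees $k<q$ are singular there. These bounds are uniform in $|y|=1$. By homogeneity,
\[
\int|x|^{q-2}|Q(x,y)|\dx\le C|y|^q\qquad\mbox{for all }y\neq0 .
\]
The $k$-th term of the sum in $Y_0$ is bounded by $Ch_k|x|^{2-N-k}$, and $\int_{\Omega_t}|x|^{q-N-k}\dx=Ct^{1-k\beta}$. Hence
\begin{equation}\label{Y0est}
\int_{\Omega_t}T^a|Y_0|\dx\le C\Lambda(t).
\end{equation}

\step{3}{The nonlinear term.} Where $|x|\le2K\tau^\beta$ we have $(\tau\vee T)^a\le C\tau^a$. By \eqref{point}, this region contributes at most
\[
C\int_0^td(\tau/2)^{1+\gamma}\,\rd\tau\le C\int_0^td(\tau)^{1+\gamma}\,\rd\tau
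\]
to $\int_0^t\!\int(\tau\vee T)^aJ\dx\,\rd\tau$. Where $|x|>2K\tau^\beta$ we have $J=u^m\le C\tau^{-a}u$. By \eqref{tail}, and since $1-a=2\beta$, this region contributes at most
\[
C\int_0^\infty\tau^{-a}\int_{|x|>K\tau^\beta}|x|^{q-2}u_0\dx\,\rd\tau=C\int|x|^qu_0\dx .
\]
Inserting these bounds, \eqref{Sest} and \eqref{Y0est} in \eqref{weight}, we obtain \eqref{West}.\qed

\section{A smoothing effect: from the potential to the density}\label{sec.smooth}

Since $z$ has zero mass, $d(t)=2\int z_-(t)\dx$. The negative part $z_-=(B-u)_+$ vanishes outside $\Omega_t$, whatever the support of $u$ may be. This is why the free boundary of $u$ plays no role.

By convexity, $(B^m-u^m)_+\le p\,z_-$. Hence Theorem \ref{thm.known}(a) gives
\begin{equation}\label{layer}
\int z_-(t_2)\,\eta\dx\le\int_{t_1}^{t_2}\!\!\int p\,z_-\,|\Delta\eta|\dx\dt
\end{equation}
for $0<t_1<t_2$ and every smooth $\eta(x)\ge0$ that vanishes in $\Omega_{t_1}$.

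\begin{prop}\label{prop.smooth}
There is $\delta_0=\delta_0(N,m)>0$ such that, if $u_0$ has compact support and $d(t)\le\delta_0$, then
\begin{equation}\label{smooth}
d(8t)\le\frac1{16}\,d(t)+Ct^{-2\beta}\sup_{2t\le\tau\le8t}\int_{\Omega_\tau}|W(\tau)|\dx .
\end{equation}
\end{prop}

\prf By scaling we take $t=1$.

\step{1}{The boundary layer.} Fix a smooth function $0\le\eta\le1$ with $\eta=0$ in $\Omega_4$ and $\eta=1$ outside $\Omega_6$. Let
\[
Q_\varepsilon=\{(\tau,x):4\le\tau\le8,\ p(\tau,x)\ge\varepsilon\}.
\]
For small $\varepsilon$ this set contains $\{8\}\times\Omega_6$. By \eqref{layer},
\[
d(8)\le2\int_{\Omega_6}z_-(8)\dx+C\int_4^8\!\!\int p\,z_-\dx\,\rd\tau\le C\|z\|_{L^\infty(Q_\varepsilon)}+C\varepsilon\,d(1).
\]
We fix $\varepsilon=\varepsilon(N,m)$ so small that the last term is at most $d(1)/16$.

\step{2}{The interior.} Let $Q'=\{2\le\tau\le8,\ p\ge\varepsilon/2\}$. If $\delta_0$ is small, \eqref{point} shows that $c\le u\le C$ in $Q'$. Now
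\begin{equation}\label{defA}
\partial_tW=A\,\Delta W,\qquad A=m\int_0^1\big(\sigma u+(1-\sigma)B\big)^{m-1}\rd\sigma .
\end{equation}
In a fixed backward neighbourhood of $Q_\varepsilon$, the coefficient $A$ is bounded below by a positive constant and has bounded derivatives of all orders. These bounds depend only on $N$ and $m$. The linear interior estimates give
\[
\|z\|_{L^\infty(Q_\varepsilon)}=\|\Delta W\|_{L^\infty(Q_\varepsilon)}\le C\|W\|_{L^1(Q')},
\]
and \eqref{smooth} follows.\qed

\section{Proof of the two-sided estimate}\label{sec.proof1}

\noindent\textbf{Proof of Theorem \ref{thm.main}.}

\step{1}{Upper bound for compactly supported data.} We claim that
\begin{equation}\label{claim}
t_*\,d(t_*)\le C\Lambda(t_*)\qquad\mbox{for all }t_*>0 .
\end{equation}
Under the scaling, both $t_*$ and $\Lambda(t_*)$ are divided by $n$. We may therefore assume that $\Lambda(t_*)=1$. Then $\int|x|^qu_0\dx\le1$, so $d\le\omega$ by Theorem \ref{thm.known}(d). Choose $T_0=T_0(N,m)$ such that $\omega\le\delta_0$ on $[T_0,\infty)$, and put
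\[
\Phi(t)=1+\int_0^td(\tau)^{1+\gamma}\,\rd\tau .
\]
Propositions \ref{prop.W} and \ref{prop.smooth} give
\[
8t\,d(8t)\le\tfrac12\,t\,d(t)+C_0\Phi(8t)\qquad\mbox{for }T_0\le t\le t_*/8 ,
\]
with $C_0=C_0(N,m)$. For $t\le8T_0$ we have $t\,d(t)\le16T_0$. Since $\Phi\ge1$ is nondecreasing, induction gives
\begin{equation}\label{dPhi}
t\,d(t)\le C_1\Phi(t)\qquad\mbox{for }0<t\le t_*,\qquad C_1=16T_0\vee2C_0 .
\end{equation}

It remains to bound $\Phi$. By \eqref{dPhi}, $\Phi'\le C_1d^\gamma\Phi/t$. Choose $T_1=T_1(N,m)\geq1$ such that $C_1\omega^\gamma\le1/2$ on $[T_1,\infty)$. Since $d\le2$, we have $\Phi(T_1)\le C$, and we may assume $t_*>T_1$.

On $[T_1,t_*]$ we first get $\Phi'\le\Phi/(2t)$, so that $\Phi\le Ct^{1/2}$ and $d\le Ct^{-1/2}$. Using this bound in the differential inequality gives $\Phi'\le Ct^{-1-\gamma/2}\Phi$. Hence $\Phi(t_*)\le C$, and \eqref{claim} follows from \eqref{dPhi}.

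\step{2}{Upper bound for general data.} By scaling we take $t=1$. Let $\mu=\int_{|x|\ge1}u_0\dx$, so that $\mu\le\EE(1)$. If $\mu\ge1/2$, then $d(1)\le2\le4\EE(1)$. Otherwise let
\[
\tilde u_0=(1-\mu)^{-1}u_0\mathbf 1_{|x|<1}.
\]
This datum has unit mass, $\|u_0-\tilde u_0\|_1=2\mu$, and its value of $\Lambda(1)$ is at most $2\EE(1)$. The $L^1$ contraction and \eqref{claim} give $d(1)\le2\mu+C\EE(1)\le C\EE(1)$.

\step{3}{Lower bound.} Again we take $t=1$. The solution with datum $u_0\mathbf 1_{|x|>2K}$ lies below $u$. At time $1$ it vanishes in $\Omega_1$, by Theorem \ref{thm.known}(c). Conservation of mass gives
\begin{equation}\label{low1}
\int_{|x|>2K}u_0\dx\le\int_{\RR^N\setminus\Omega_1}u(1)\dx\le d(1).
\end{equation}
Let $\tilde u$ be the solution with datum $u_0\mathbf 1_{|x|\le2K}$. Then $\tilde z=\tilde u(1)-B(1)$ is supported in $\{|x|\le3K\}$, and $\|\tilde z\|_1\le2d(1)$ by \eqref{low1}. We apply Proposition \ref{prop.mom} to $\tilde u$. For $H\in\HH_k$ with $1\le k<q$ and $\|H\|\le1$, it gives
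\[
\int_{|x|\le2K}|x|^qu_0\dx\le\int\tilde z\,\phi(1)\dx\le Cd(1),\qquad\Big|\int_{|x|\le2K}Hu_0\dx\Big|=\Big|\int H\tilde z\dx\Big|\le Cd(1).
\]
The first bound and \eqref{low1} show that $\MM(1)\le Cd(1)$. The integral of $|H|u_0$ over $\{1\le|x|\le2K\}$ is at most $C\MM(1)$. Therefore $\EE(1)\le Cd(1)$.\qed

\noindent\textbf{Proof of Corollary \ref{cor.rates}.} (i) We have $\MM(r)\le r^{-\ell}\int|x|^\ell u_0\dx$. The harmonic terms with $k\ge\ell$ obey the same bound. For $k<\ell$ the integral over $\{|x|<r\}$ is the opposite of the integral over $\{|x|\ge r\}$, which again obeys that bound.

(ii) Let $\mu(r)=\int_{|x|>r}u_0\dx$. Then
\[
\mu(r)\le\MM(r)=qr^{-q}\int_0^r\sigma^{q-1}\mu(\sigma)\,\rd\sigma .
\]
Since $\ell<q$, we have $\MM=O(r^{-\ell})$ if and only if $\mu=O(r^{-\ell})$. In that case the harmonic terms with $k>\ell$ are automatically $O(r^{-\ell})$.

(iii), (iv) As $r\to\infty$, $r^q\MM(r)$ increases to $\int|x|^qu_0\dx$. This proves (iv). If $d(t)=O(1/t)$, this moment is finite, and $\int_{|x|<r}Hu_0\dx=O(r^{k-q})\to0$ for $H\in\HH_k$, $1\le k<q$. The converse is (i).\qed

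\section{Proof of the expansion}\label{sec.proof2}

\noindent\textbf{Proof of Theorem \ref{thm.corr}.} In this proof constants may depend on $u_0$. Let $\lambda=\ell\beta$. By Corollary \ref{cor.rates}(i), $d(t)\le Ct^{-\lambda}$ for all $t>0$.

\step{1}{The candidate limit.} Suppose that $\ell=q$. Then $|\phi|\le Ct$ for $|x|\le2Kt^\beta$. By the bound on $d$ and \eqref{tail}, the left-hand side of \eqref{phiid} is bounded in $t$. So $\tau_*$ is finite. Moreover,
\[
\int\partial_tB\,\phi\dx=\int B^m\Delta\phi\dx=qN\rho^{q-2}\int F^m\dx ,
\]
which is the denominator in \eqref{deftau}.

For any admissible $\ell$ we put $\zeta=\zeta_H+\tau_*\partial_tB$. By Lemma \ref{lem.modes}, $\partial_t\zeta=\Delta(p\zeta)$ and $\|\zeta(t)\|_1\le Ct^{-\lambda}$. The function $\zeta_H$ is $H$ times a radial function. Hence $\zeta$ has zero mass, and its harmonic moments of degree different from $\ell$ vanish. For integer $\ell$ and $P\in\HH_\ell$, an integration by parts and \eqref{defH} give $\int P\zeta\dx=\int Pu_0\dx$.

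Define
\[
u^n(t,x)=n^\alpha u(nt,n^\beta x),\qquad z^n=n^\lambda(u^n-B).
\]
We have $B\in C^1((0,\infty):L^1)$. By scaling, it is therefore enough to prove that $z^n(1)\to\zeta(1)$ in $L^1$ as $n\to\infty$.

\step{2}{Compactness.} We have $\|z^n(t)\|_1\le Ct^{-\lambda}$ and $\partial_tz^n=\Delta(pz^n+n^\lambda J^n)$, where $J^n$ is the remainder \eqref{defJ} for $u^n$. By \eqref{point}, $n^\lambda\|J^n(t)\|_1\to0$ locally uniformly in $t>0$.

The integrals of $z^n(t)$ against test functions are locally equi-Lipschitz in $t$. Along a subsequence, $z^n(t)-\zeta(t)$ thus converges weakly, for every $t>0$, to a measure $w(t)$. This limit satisfies
\[
\partial_tw=\Delta(pw),\qquad\|w(t)\|\le Ct^{-\lambda}.
\]
By \eqref{tail}, for $r\ge2Kt^\beta$,
\[
\int_{|x|>r}|x|^\ell|z^n(t)|\dx\le2^\ell\int_{|x|>rn^\beta/2}|x|^\ell u_0\dx\longrightarrow0 .
\]
So $w(t)$ is supported in $\{|x|\le2Kt^\beta\}$, and the convergence holds against continuous functions that are $O(|x|^\ell)$ at infinity. Outside $\overline{\Omega}_t$ the measure $w$ does not change during $(0,t]$. Since its support shrinks to the origin at time zero, $w(t)$ is supported in $\overline\Omega_t$.

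By Proposition \ref{prop.mom}(ii) and Step 1, $\int P\,\rd w(t)=0$ for $P\in\HH_k$, $0\le k\le\ell$. If $\ell=q$, then also $\int\phi\,\rd w(t)=0$, by \eqref{phiid} and \eqref{deftau}. In view of the form of $\phi$ in $\Omega_t$, this means that $\int|x|^2\rd w(t)=0$.

\step{3}{The limit $w$ is zero.} Fix $P\in\HH_k$, $k\ge0$, and let $M_j(t)=\int P|x|^{2j}\rd w(t)$. We show by induction on $j\ge0$ that $M_j\equiv0$. Recall that
\[
\Delta(P|x|^{2j})=2j(2j+2k+N-2)P|x|^{2j-2}.
\]
If $j=0$, or if $M_{j-1}\equiv0$, then \eqref{defp} gives
\[
tM_j'=-\kappa\beta M_j,\qquad\kappa=(m-1)\,j\,(2j+2k+N-2).
\]
Thus $M_j$ is a multiple of $t^{-\kappa\beta}$. On the other hand, $|M_j|\le Ct^{(k+2j-\ell)\beta}$. Letting $t\to0$, we see that $M_j\equiv0$ whenever $k+2j+\kappa>\ell$.

For $j\ge1$ we have $k+2j+\kappa\ge q$, with equality only when $(k,j)=(0,1)$. The cases left over are $j=0$ with $k\le\ell$, and $(k,j)=(0,1)$ with $\ell=q$. Both were settled in Step 2. The functions $P|x|^{2j}$ span all polynomials, so $w=0$. In particular the whole family $z^n$ converges weakly to $\zeta$.

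\step{4}{Strong convergence.} By \eqref{point}, $u^n\to B$ uniformly on compact time intervals of $(0,\infty)$. The function $z^n$ solves $\partial_tz^n=\Delta(A_nz^n)$, with $A_n$ as in \eqref{defA}. The interior estimates then show that $z^n\to\zeta$ locally uniformly in $\{B>0\}$. Splitting into $\{p\ge\varepsilon\}$ and $\{p<\varepsilon\}$, we deduce that $pz^n_-\to p\zeta_-$ in $L^1((1/2,1)\times\RR^N)$.

Let $0<h<1/2$ and $E_h=\RR^N\setminus\Omega_{1-h/2}$. Take $0\le\eta\le1$ with $\eta=0$ in $\Omega_{1-h}$, $\eta=1$ in $E_h$, and $|\Delta\eta|\le Ch^{-2}$. For $t\in[1-h,1]$ we have $p\le Ch$ outside $\Omega_{1-h}$. Hence \eqref{layer} gives
\[
\limsup_{n\to\infty}\int_{E_h}z^n_-(1)\dx\le C\,e(h),\qquad e(h):=\sup_{1-h\le t\le1}\int_{\RR^N\setminus\Omega_{1-h}}|\zeta(t)|\dx .
\]
The functions $z^n(1)$ and $\zeta(1)$ have zero mass, and $z^n(1)\to\zeta(1)$ uniformly outside $E_h$. So $\int_{E_h}z^n(1)\dx\to\int_{E_h}\zeta(1)\dx$. Since $|z^n|=z^n+2z^n_-$, we conclude that
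\[
\limsup_{n\to\infty}\|z^n(1)-\zeta(1)\|_1\le C\,e(h).
\]
Finally, $e(h)\to0$ as $h\to0$, because $\zeta$ is self-similar, integrable and supported in $\overline\Omega_t$.\qed

\section{Appendix}

\subsection{Harmonic modes of the linearized equation}

\begin{lem}\label{lem.modes}
Let $H\in\HH_k$, $k\ge1$, let $\zeta_H$ be given by \eqref{defzeta}, and let
\[
Z_H(t,x)=k\beta\,H(x)\int_t^\infty\tau^{-1-(2k-2)\beta}B(\tau,x)\,\rd\tau .
\]
Then $\partial_t\zeta_H=\Delta(p\zeta_H)$, $-\Delta Z_H=\zeta_H$ and $\partial_tZ_H=p\Delta Z_H$. Moreover, $Z_H$ is continuous for $t>0$,
\[
Z_H(t,x)=t^{(2-N-k)\beta}Z_H(1,xt^{-\beta}),\qquad\|Z_H(1)\|_\infty\le C_k\|H\|,\qquad\|\zeta_H(t)\|_1\le C_k\|H\|t^{-k\beta},
\]
and $Z_H=c_kH(x)|x|^{2-N-2k}$ outside $\Omega_t$, where $c_k=c_k(N,m)>0$.
\end{lem}

\prf Put $\sigma=1+(2k-2)\beta$. Since $p\nabla B=\nabla B^m=-\beta xB/t$, we have $p\zeta_H=k\beta t^{-\sigma}HB$.

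Let $b=t^{-\alpha}f(|x|t^{-\beta})$ be any smooth radial self-similar function, and let primes denote derivatives in $r=|x|$. Then
\[
\nabla H\cdot\nabla b=kH\,\frac{b'}r,\qquad\partial_t\Big(\frac{b'}r\Big)=-\frac\beta t\Big(b''+(N+1)\frac{b'}r\Big).
\]
It follows that
\[
\partial_t\big(-t^{1-\sigma}\nabla H\cdot\nabla b\big)=k\beta t^{-\sigma}H\Big(b''+(N+2k-1)\frac{b'}r\Big)=k\beta t^{-\sigma}\Delta(Hb).
\]
By mollifying $F$, the outer equality holds in distributions for $b=B$. This is the equation for $\zeta_H$.

The bound on $\zeta_H$ follows by scaling. Integrating its equation over $(t,\infty)$ gives $-\Delta Z_H=\zeta_H$. Also $\partial_tZ_H=-p\zeta_H=p\Delta Z_H$. For $x\notin\Omega_t$, the integral in the definition of $Z_H$ may be extended to $(0,\infty)$, and it is then a positive multiple of $|x|^{2-N-2k}$. The remaining assertions follow from this and from scaling.\qed

\subsection{Parts (c) and (d) of Theorem \ref{thm.known}}

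(c) The functions
\[
\Big(\frac{(m-1)\beta\,|x-x_1|^2}{2m\,(t_0-t)}\Big)^{1/(m-1)}
\]
solve the equation for $t<t_0$ and vanish at $x_1$. Comparison with them on balls shows that, if $u\le L$ during a time interval of length $h$, then the support advances by at most $C(L^{m-1}h)^{1/2}$ in that interval.

For bounded data we apply this on the intervals $[2^{-j-1}t,2^{-j}t]$, with the bound (b). The advances add up to $C\sum_j(2^{-j}t)^\beta\le Kt^\beta$. The advance during $[0,2^{-j}t]$ tends to zero as $j\to\infty$, because the datum is bounded. General data are increasing limits of bounded ones.

\medskip
(d) We follow the compactness argument of \cite{FK,Vaz03}. If (d) fails, scaling produces solutions $u_n$ of unit mass, with data converging weakly to the Dirac mass at the origin, such that $\|u_n(1)-B(1)\|_1$ does not tend to zero.

By (b) and the equicontinuity of bounded solutions \cite{VazBook}, a subsequence converges locally uniformly for $t>0$. The limit is a solution of mass at most one. Its initial trace is the Dirac mass, because $\int_0^t\!\int u_n^m\dx\,\rd\tau\le Ct^{2\beta}$. By Pierre's uniqueness theorem \cite{Pierre}, the limit is $B$. Since the masses agree, $u_n(1)\to B(1)$ in $L^1$, which is a contradiction.\qed

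\section{Comments and extensions}

\noindent$\bullet$ \textbf{The constants.} Compactness enters the proof of Theorem \ref{thm.main} only through the function $\omega$. We have not computed the constants, and we do not claim that they stay bounded as $m\to1$.

\medskip
\noindent$\bullet$ \textbf{Higher orders.} By Corollary \ref{cor.rates}(iv), nothing faster than $1/t$ is possible without a shift in time. The shift \eqref{deftau} depends on the whole evolution, through $J$. For compactly supported data, terms beyond this order are described in \cite{Seis2}. We do not study them here for general data.

\medskip
\noindent$\bullet$ \textbf{Fast diffusion and changing sign.} Our proofs use finite propagation, the convexity of $r\mapsto r^m$ and the sign of $u$. They do not cover $m<1$ or signed solutions. We do not know what replaces \eqref{intro} in those cases.

\end{document}
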